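\documentclass{llncs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fvs}{\textup{fvs}}
\newcommand{\cfvs}{\textup{cfvs}}

\begin{document}

\title{Short Proofs for the Price of Connectivity\\ for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Belmonte, van~'t Hof, Kami\'nski and Paulusma determined the finite families ${\cal H}$ for which, in connected ${\cal H}$-free graphs, a smallest connected feedback vertex set is within a constant factor of a smallest feedback vertex set. For a single forbidden graph they also determined when the difference is bounded and when it is zero. We give short, self-contained proofs of both theorems. Both proofs start from a minimum feedback vertex set whose total distance to a fixed vertex is as small as possible. As a by-product, the additive bound for $sP_3$-free graphs drops from $12s^2-2s-2$ to $16s-15$, which has the right order of growth.
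\end{abstract}

\section{Introduction}\label{s-intro}

A \emph{feedback vertex set} of a graph $G$ is a set of vertices that meets every cycle. We write $\fvs(G)$ for the least size of such a set. If $G$ is connected, we write $\cfvs(G)$ for the least size of one that is \emph{connected}, meaning that it is empty or induces a connected subgraph. The \emph{price of connectivity for feedback vertex set} (poc-fvs) of a graph class is \emph{bounded} if there is a constant $c$ with $\cfvs(G)\leq c\cdot\fvs(G)$ for all connected graphs $G$ in the class.

The name goes back to Cardinal and Levy~\cite{CL10}, who compared vertex covers with connected vertex covers. The effect of forbidding induced subgraphs was studied for vertex cover by Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS14} and for dominating set by Camby and Schaudt~\cite{CS14}. For feedback vertex set, Belmonte, van~'t Hof, Kami\'nski and Paulusma~\cite{BHKP17} proved the two classifications that are the subject of this paper. Hartinger, Johnson, Milani\v{c} and Paulusma~\cite{HJMP16} extended the study to other cycle transversals. Chiarelli et al.~\cite{CHJMP18} used the additive bounds of~\cite{BHKP17,HJMP16} to design polynomial-time algorithms for $sP_2$-free graphs.

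\subsection{Our Results}\label{s-ours}

Graphs are finite and simple, and forbidden graphs and families of them are non-empty. A graph is \emph{${\cal H}$-free} if none of its induced subgraphs is isomorphic to a member of ${\cal H}$. As usual, $P_k$ and $C_k$ are the path and the cycle on $k$ vertices, $+$ is disjoint union, and $sH$ consists of $s$ disjoint copies of $H$. A \emph{linear forest} is a graph whose components are paths. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

For $i,j\geq 3$ and $k\geq 1$, the \emph{butterfly} $B_{i,j,k}$ consists of disjoint cycles $C_i$ and $C_j$ joined by a path with $k$ edges, which we call its \emph{bridge}.

\begin{definition}[\cite{BHKP17}]\label{d-cover}
Let $h$ be the largest number of vertices of a graph in a finite family ${\cal H}$, and let $N=2h+1$. For $i,j\geq 3$, we say that ${\cal H}$ \emph{covers} $(i,j)$ if some member of ${\cal H}$ is an induced subgraph of $B_{i,j,N}$.
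\end{definition}

We reprove the two main theorems of~\cite{BHKP17}, in Sections~\ref{s-1} and~\ref{s-2} respectively.

\begin{theorem}[\cite{BHKP17}]\label{t-1}
For a finite family ${\cal H}$, the class of ${\cal H}$-free graphs has bounded poc-fvs if and only if ${\cal H}$ covers all pairs $(i,j)$ with $i,j\geq 3$.
\end{theorem}

\begin{theorem}[\cite{BHKP17}]\label{t-2}
Fix a graph $H$. Over all connected $H$-free graphs $G$,
\begin{enumerate}[(i)]
\item $\cfvs(G)-\fvs(G)$ is always zero if and only if $H$ is an induced subgraph of $P_3$;
\item $\cfvs(G)-\fvs(G)$ is bounded if and only if, for some $s$, $H$ is an induced subgraph of $P_5+sP_1$ or of $sP_3$;
\item the poc-fvs is bounded if and only if $H$ is a linear forest.
\end{enumerate}
\end{theorem}

The new ingredient is Lemma~\ref{l-root}. We fix a root and move a minimum feedback vertex set towards it for as long as possible. A vertex of the set that cannot move lies on a cycle that avoids its next step towards the root. This one fact drives both proofs.

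For Theorem~\ref{t-1} we keep the idea of~\cite{BHKP17} of finding a forbidden graph in two distant balls. Lemma~\ref{l-root} removes the preliminary reductions on the graph. One statement about a single ball then replaces the three cases for a pair of balls, and no butterfly has to be extracted from the graph.\footnote{This also avoids an inaccuracy in the arXiv version of~\cite{BHKP17}, which is the version we compare with. The proof there asserts that, when all pairs are covered, a connected ${\cal H}$-free graph of minimum degree at least~2 that is not a cycle has diameter at most $4N$. The family $\{C_3,2K_{1,3}\}$ covers all pairs, and $K_{2,3}$ with one edge subdivided many times is a counterexample. The theorem itself is unaffected.}

The saving is larger for Theorem~\ref{t-2}, whose hard case is $H=sP_3$. The proof in~\cite{BHKP17} enlarges a feedback vertex set in several rounds, reduces the remaining forest to isolated vertices and edges, applies a technical lemma on private components twice, analyses the components that are left, and ends with a sequence of exchanges. We make the exchanges first, through Lemma~\ref{l-root}. All that remains is a short domination lemma for bipartite graphs (Lemma~\ref{l-dom}). We also treat $P_5+sP_1$ without the theorem of Bacs\'o and Tuza~\cite{BT90} used in~\cite{BHKP17}.

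All examples that prove the ``only if'' directions are taken from~\cite{BHKP17}. We verify them here, so that no proof depends on an outside result.

\subsection{Future Work}

For $s\geq 3$, Remark~\ref{r-linear} places the best additive constant for $sP_3$-free graphs between $3s-7$ and $16s-15$. We do not know its exact value. It would also be interesting to see which of the other results in~\cite{HJMP16} can be obtained by moving a transversal towards a root.

\section{Proof of Theorem~\ref{t-1}}\label{s-1}

We need two lemmas. The first is used again in Section~\ref{s-2}.

\begin{lemma}\label{l-root}
Let $r$ be a vertex of a connected graph $G$. Then $G$ has a minimum feedback vertex set $F$ with the following property: if $x\in F$ and $u$ is a neighbour of $x$ that is closer to $r$ than $x$ is, then some cycle avoids $u$ and meets $F$ exactly in $x$.
\end{lemma}

\begin{proof}
Choose a minimum feedback vertex set $F$ for which the sum of the distances from $r$ to its vertices is smallest. The set $(F\setminus\{x\})\cup\{u\}$ has fewer vertices than $F$, or equally many and a smaller sum. Hence some cycle avoids it. This cycle meets $F$, and it can do so only in $x$.\qed
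\end{proof}

Let $h$ and $N=2h+1$ be as in Definition~\ref{d-cover}. Let $V_d(x)$ be the set of vertices of $G$ at distance at most $d$ from $x$. Let $D^i$ be the cycle $C_i$ with a pendant path of $N$ further vertices attached. We call $x$ \emph{rich} if, for some $i\geq 3$, every induced subgraph of $D^i$ with at most $h$ vertices is an induced subgraph of $G[V_{2N+1}(x)]$.

\begin{lemma}\label{l-rich}
Let $P$ be a shortest path from $x$ to a vertex $z$ at distance $2N+1$. If some cycle $C$ contains $x$ but not the neighbour of $x$ on $P$, then $x$ is rich.
\end{lemma}

\begin{proof}
Let $W=G[V_N(x)\cup V(P)]$. This is a connected induced subgraph of $G[V_{2N+1}(x)]$.

Suppose that $W$ is a tree. Then $C$ leaves $V_N(x)$, so it has more than $2N+1$ vertices. Starting at $x$, follow $P$ and each of the two directions of $C$ for $N$ edges. These three paths lie in the tree $W$ and have different first edges, so they induce a subdivided claw $T$ with three legs of length $N$. An induced subgraph of $D^N$ with at most $h$ vertices misses one of the $2h$ vertices of degree~2 on the cycle, and is therefore an induced subgraph of $T$. So $x$ is rich, with $i=N$.

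Otherwise, among the vertices on cycles of $W$, let $q$ be closest to $z$ in $W$. In $W$, take a shortest path $Q$ from $z$ to $q$ and a shortest cycle $C'$ through $q$. Then $C'$ has no chord. No vertex of $Q-q$ lies on a cycle of $W$, so $Q$ meets $C'$ only in $q$, and $Q\cup C'$ is an induced subgraph. The last $N$ vertices of $P$ have no neighbour in $V_N(x)$, so they form a pendant path of $W$ and belong to $Q-q$. Hence $W$ contains an induced $D^i$ with $i=|V(C')|$, and $x$ is rich.\qed
\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{t-1} (restated).}
{\it For a finite family ${\cal H}$, the class of ${\cal H}$-free graphs has bounded poc-fvs if and only if ${\cal H}$ covers all pairs $(i,j)$ with $i,j\geq 3$.}

\begin{proof}
Suppose that ${\cal H}$ does not cover $(i,j)$, that is, $B_{i,j,N}$ is ${\cal H}$-free. If $k>N$, a copy of $H\in{\cal H}$ in $B_{i,j,k}$ touches at most $2h<k$ edges of the bridge, and contracting an untouched one gives a copy in $B_{i,j,k-1}$. By induction, $B_{i,j,k}$ is ${\cal H}$-free for all $k\geq N$. A connected set that meets both cycles contains the bridge, so $\cfvs(B_{i,j,k})=k+1$, whereas $\fvs(B_{i,j,k})=2$. The poc-fvs is thus unbounded.

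\medskip
\noindent
Now suppose that ${\cal H}$ covers all pairs, and let $G$ be connected and ${\cal H}$-free. We claim that any two rich vertices $x,y$ are at distance at most $4N+3$. If not, then $V_{2N+1}(x)$ and $V_{2N+1}(y)$ are anticomplete. Let $i$ and $j$ witness that $x$ and $y$ are rich, and let $H\in{\cal H}$ be an induced subgraph of $B_{i,j,N}$. As $H$ misses one of the $2h$ inner vertices of the bridge, it is the disjoint union of an induced subgraph of $D^i$ and one of $D^j$. The first occurs in $G[V_{2N+1}(x)]$ and the second in $G[V_{2N+1}(y)]$. So $G$ contains an induced $H$, a contradiction.

Let $r$ be a rich vertex if there is one, and any vertex otherwise. Take $F$ from Lemma~\ref{l-root}. If $x\in F$ is at distance at least $2N+1$ from $r$, then Lemma~\ref{l-rich} applies to the first $2N+1$ edges of a shortest path from $x$ to $r$, with the cycle supplied by Lemma~\ref{l-root}. Thus $x$ is rich, and then so is $r$. By the claim, it follows that $F\subseteq V_{4N+3}(r)$. Joining each vertex of $F$ to $r$ by a shortest path gives $\cfvs(G)\leq(4N+4)\cdot\fvs(G)$.\qed
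\end{proof}

\section{Proof of Theorem~\ref{t-2}}\label{s-2}

We begin with $P_5+sP_1$. The next proof combines two standard arguments from connected domination: the one on cut vertices in $P_5$-free graphs (compare~\cite{BT90}) and the greedy procedure of Duchet and Meyniel~\cite{DM82}.

\begin{lemma}\label{l-p5}
If $s\geq 0$ and $G$ is connected and $(P_5+sP_1)$-free, then $\cfvs(G)\leq\fvs(G)+2s+3$.
\end{lemma}

\begin{proof}
Let $F$ be a minimum feedback vertex set, which we may assume is non-empty. Suppose first that $G$ is $P_5$-free. Take a minimal set $X\subseteq V(G)\setminus F$ such that $W=G[F\cup X]$ is connected. Every vertex of $X$ is a cut vertex of $W$. Suppose that $a,b\in X$ are distinct and non-adjacent. Extend a shortest path from $a$ to $b$ in $W$ by a neighbour of $a$ in a component of $W-a$ not containing $b$, and by a neighbour of $b$ in a component of $W-b$ not containing $a$. The result is an induced path on at least five vertices, a contradiction. So $X$ is a clique in the forest $G-F$, and $|X|\leq 2$.

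Otherwise, let $Y$ induce a $P_5$. As long as some vertex $w$ is at distance~2 from $Y$, add to $Y$ both $w$ and a neighbour of $w$ that has a neighbour in $Y$. The vertices $w$ form an independent set anticomplete to the $P_5$, so there are at most $s-1$ steps. In the end $Y$ is a connected dominating set of size at most $2s+3$, and $F\cup Y$ is connected.\qed
\end{proof}

For $sP_3$ we use the following lemma. It takes the place of Lemma~8 of~\cite{BHKP17}, where the bound $2s-2$ also appears. Closely related covering results for bipartite graphs with no induced star forest are given by Atminas~\cite[Section~4.1]{At17}.

\begin{lemma}\label{l-dom}
Let $s\geq 1$, and let $A$ and $U$ be disjoint independent sets in an $sP_3$-free graph $G$. If every vertex of $A$ has at least two neighbours in $U$, then some set of at most $2s-2$ vertices of $U$ contains a neighbour of every vertex of $A$.
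\end{lemma}

\begin{proof}
We use induction on $s$. We may assume that $A\neq\emptyset$, which forces $s\geq 2$. Discard vertices from $U$, one at a time, until some $x\in A$ has exactly two neighbours $u,v$ in $U$. Every vertex of $A$ still has at least two. Let $U'=U\setminus\{u,v\}$, and let $A'$ consist of the vertices of $A$ adjacent to neither $u$ nor $v$. The induced path $uxv$ is anticomplete to $A'\cup U'$, so $G[A'\cup U']$ is $(s-1)P_3$-free. Each vertex of $A'$ has at least two neighbours in $U'$. Apply induction to $A'$ and $U'$, and add $u$ and $v$ to the resulting set.\qed
\end{proof}

\begin{lemma}\label{l-sp3}
If $s\geq 1$ and $G$ is connected and $sP_3$-free, then $\cfvs(G)\leq\fvs(G)+16s^2$.
\end{lemma}

\begin{proof}
Fix any vertex $r$ and take $F$ from Lemma~\ref{l-root}. Partition the vertices of the forest $G-F$ into independent sets $U_1$ and $U_2$. From each component of $G[F]$ that does not contain $r$, pick a vertex closest to $r$ in $G$. The picked vertices form an independent set $A$.

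Let $x\in A$, and let $u$ be a neighbour of $x$ that is closer to $r$. Then $u\notin F$ by the choice of $x$, and the cycle of Lemma~\ref{l-root} gives two more neighbours of $x$ outside $F$. So $x$ has two neighbours in $U_1$ or two in $U_2$. Split $A$ accordingly and apply Lemma~\ref{l-dom} to each part. We obtain a set $X$ of at most $4s-4$ vertices that contains a neighbour of every vertex of $A$.

If $Y$ is any connected set containing $X\cup\{r\}$, then $F\cup Y$ is a connected feedback vertex set. As $G$ is $P_{4s-1}$-free, each shortest path has fewer than $4s$ vertices. Joining the vertices of $X$ to $r$ by shortest paths gives such a set $Y$ with $|Y|\leq 16s^2$.\qed
\end{proof}

\begin{remark}\label{r-linear}
Although Theorem~\ref{t-2} does not need it, the last step can be made linear in $s$. Start with $Y=\{r\}$ and add, for each vertex of $X$ in turn, a shortest path to it from the current set $Y$. If this path has $\ell$ edges, then its last $\ell-1$ vertices are anticomplete to the current $Y$ and contain an induced $\lfloor\ell/4\rfloor P_3$. Summing over all paths gives $\sum\lfloor\ell/4\rfloor\leq s-1$, so
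\[
|Y|=1+\sum\ell\leq 1+4(s-1)+3|X|\leq 16s-15 .
\]
The proof in~\cite{BHKP17} gives $12s^2-2s-2$. Linear growth is necessary: for $s\geq 3$, the graph $B_{3,3,3s-6}$ has only $3s-1$ vertices, so it is $sP_3$-free, and its two parameters differ by $3s-7$.
\end{remark}

\medskip
\noindent
{\bf Theorem~\ref{t-2} (restated).}
{\it Fix a graph $H$. Over all connected $H$-free graphs $G$,
\begin{enumerate}[(i)]
\item $\cfvs(G)-\fvs(G)$ is always zero if and only if $H$ is an induced subgraph of $P_3$;
\item $\cfvs(G)-\fvs(G)$ is bounded if and only if, for some $s$, $H$ is an induced subgraph of $P_5+sP_1$ or of $sP_3$;
\item the poc-fvs is bounded if and only if $H$ is a linear forest.
\end{enumerate}
}

\begin{proof}
(iii) We apply Theorem~\ref{t-1} to $\{H\}$. A linear forest on $h$ vertices is an induced subgraph of $P_{2h-1}$, and hence of the bridge of every $B_{i,j,N}$. Conversely, if $\{H\}$ covers $(N,N)$, then $H$ has no cycle, because $h<N$. If $\{H\}$ also covers $(3,3)$, then $H$ has no induced claw, so it is a linear forest.

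A bounded difference implies a bounded poc-fvs. In the ``only if'' parts of (i) and (ii) we may therefore assume that $H$ is a linear forest.

\medskip
\noindent
(ii) Lemmas~\ref{l-p5} and~\ref{l-sp3} give the ``if'' part. Let $H$ be a linear forest of neither listed form. Then some component has at least four vertices, and either it has at least six or another component has an edge. So $H$ contains an induced $P_6$ or $P_4+P_2$.

An \emph{hourglass} is a pair of triangles sharing one vertex, its \emph{centre}. For $k\geq 2$, let $L_k$ consist of $k$ disjoint hourglasses and a vertex $x$ adjacent to all their vertices except the centres. Every induced $P_4$ in $L_k$ contains $x$. An induced $P_6$ or $P_4+P_2$ would therefore contain an edge between two non-neighbours of $x$, that is, between two centres. There is no such edge, so $L_k$ is $H$-free.

The centres and $x$ form a feedback vertex set of size $k+1$. A connected feedback vertex set meets every hourglass, so it contains $x$. It also contains at least two vertices of each hourglass, since a single one would have to be the centre and would be isolated. Hence $\cfvs(L_k)-\fvs(L_k)\geq k$.

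\medskip
\noindent
(i) Connected $P_3$-free graphs are complete, so all their vertex sets are connected. A linear forest that is not an induced subgraph of $P_3$ contains an induced $P_1+P_2$ or $3P_1$. The graph $K_{3,3}$ is $(P_1+P_2)$-free, and the complete join of $2P_1$ and $P_4$ is $3P_1$-free. Each of them has a feedback vertex set of size~2. In each of them, deleting any two adjacent vertices leaves a triangle or a 4-cycle, so a connected feedback vertex set has at least three vertices.\qed
\end{proof}

\begin{thebibliography}{9}

\bibitem{At17}
A.~Atminas, Classes of graphs without star forests and related graphs, arXiv:1711.01483 (2017).

\bibitem{BT90}
G.~Bacs\'o and Zs.~Tuza, Dominating cliques in $P_5$-free graphs, Periodica Mathematica Hungarica 21 (1990) 303--308.

\bibitem{BHKP17}
R.~Belmonte, P.~van~'t Hof, M.~Kami\'nski and D.~Paulusma, The price of connectivity for feedback vertex set, Discrete Applied Mathematics 217 (2017) 132--143; arXiv:1510.02639. Preliminary versions in EuroComb 2013 and MFCS 2014.

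\bibitem{CCFS14}
E.~Camby, J.~Cardinal, S.~Fiorini and O.~Schaudt, The price of connectivity for vertex cover, Discrete Mathematics \& Theoretical Computer Science 16 (2014).

\bibitem{CS14}
E.~Camby and O.~Schaudt, The price of connectivity for dominating set: upper bounds and complexity, Discrete Applied Mathematics 177 (2014) 53--59.

\bibitem{CL10}
J.~Cardinal and E.~Levy, Connected vertex covers in dense graphs, Theoretical Computer Science 411 (2010) 2581--2590.

\bibitem{CHJMP18}
N.~Chiarelli, T.R.~Hartinger, M.~Johnson, M.~Milani\v{c} and D.~Paulusma, Minimum connected transversals in graphs: new hardness results and tractable cases using the price of connectivity, Theoretical Computer Science 705 (2018) 75--83; arXiv:1706.08050.

\bibitem{DM82}
P.~Duchet and H.~Meyniel, On Hadwiger's number and the stability number, Annals of Discrete Mathematics 13 (1982).

\bibitem{HJMP16}
T.R.~Hartinger, M.~Johnson, M.~Milani\v{c} and D.~Paulusma, The price of connectivity for cycle transversals, European Journal of Combinatorics 58 (2016) 203--224.

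\end{thebibliography}

\end{document}
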